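\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathcal{H}_+}
\newcommand{\Hc}{\overline{\mathcal{H}}_+}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Real Zeros of the Ising Antiferromagnet on Coupled Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lee--Yang zeros of the Ising antiferromagnet on $L$ coupled periodic chains are all real above a temperature which does not depend on the length of the chains. This was open for every $L\ge 3$. The proof shows that the stability of a multivariate matching polynomial survives small perturbations. We also prove that, for large $L$, the required temperature is at least $L/(3\log L)$. In particular, at every positive temperature there are cylinders of the square lattice with non-real zeros.
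\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$ and an inverse temperature $\beta>0$, the antiferromagnetic Ising partition function and the matching polynomial are
\[
Z_G(z):=\sum_{\sigma\in\{\pm1\}^V} z^{|\sigma|}\exp\Big(-\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v\Big),
\qquad
\mu_G(y):=\sum_{M\text{ matching}}(-1)^{|M|}y^{|V|-2|M|},
\]
where $|\sigma|$ is the number of spins equal to $+1$. For ferromagnets, Lee and Yang \cite{LY} proved that the zeros of the partition function lie on the unit circle. For antiferromagnets the natural locus is the negative real axis. One reason, going back to Heilmann and Lieb \cite{HL}, is that a rescaling of $Z_G$ tends to the real-rooted polynomial $\mu_G$ as $\beta\to0$. When the zeros of $\mu_G$ are simple, $Z_G$ is therefore real-rooted above some temperature. That temperature depends on $G$, so the argument says nothing about large systems. For which families of graphs can it be chosen independently of the size?

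Some special families are understood. Bencs, Csikv\'ari and Regts \cite{BCR} proved real-rootedness at all temperatures for line graphs, which include the single chain, and showed that this fails for claw-free graphs. On the square lattice the zeros have been studied numerically, for instance in \cite{Kim}. The work closest to ours is the recent preprint \cite{Col} on coupled chains. For two chains, it finds the temperature above which the zeros are real for every length. It then lists two open problems: to find a bound valid for all lengths when there are three or more chains, and to determine how this temperature grows with the number of chains. We use the following notation for them.

\begin{definition}
For $L\ge2$ and $N\ge3$, let $G_{L,N}$ be the Cartesian product of the path on $L$ vertices and the cycle on $N$ vertices, and let $Z_{L,N}$ be its partition function. Let $\Theta(L)\in[0,\infty]$ be the supremum of the temperatures $1/\beta$ at which $Z_{L,N}$ has a non-real zero for some $N$.
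\end{definition}

In the first part of the paper we solve the first problem: $\Theta(L)<\infty$ for every $L$ (Theorem \ref{thm:upper}). Perturbing the univariate polynomial does not give this, because the zeros of $\mu_G$ crowd together as $N$ grows. We instead cut the graph into blocks of bounded length and give each boundary vertex of a block its own variable. A Gallai--Edmonds argument shows that the resulting multivariate polynomials have only simple real zeros away from $y=0$. Their stability then survives a perturbation, and stable blocks can be glued together any number of times at no cost.

In the second part we turn to the second problem, and prove that
\[
\Theta(L)\ \ge\ \frac{L}{3\log L}
\]
for all large $L$ (Theorem \ref{thm:lower}). So the square lattice has no volume-independent temperature above which its zeros are real. The obstruction sits at $z=-1$, where the model is exactly solvable \cite{LY,MS} and has been argued to be ordered at every temperature \cite{ADFR}. We show that real-rootedness would force a spectral gap near this point which the transfer matrix does not have. The exact order of growth of $\Theta(L)$ remains open.

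\section{Stability Theory}

We begin with the general tools. Let $\Hp$ be the open upper half-plane, and let $\Hc$ be its closure in the Riemann sphere.

\subsection{Contraction}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. We evaluate such a polynomial on the Riemann sphere by homogenizing each variable separately. Thus setting $\xi=\infty$ means taking the coefficient of $\xi$. Near $\infty$ we use the local coordinate $-1/\xi$, which preserves $\Hp$.

\begin{definition}
A multi-affine polynomial in $n$ variables is \emph{strongly stable} if it has no zero in $\Hc^{\,n}$.
\end{definition}

The next lemma is a form of the contraction principle of Asano and Lieb--Sokal \cite{As,LS}.

\begin{lemma}\label{lem:contract}
Suppose $p=p_{00}+p_{10}\xi+p_{01}\xi'+p_{11}\xi\xi'$ is strongly stable, where the $p_{jk}$ depend on the remaining variables. Then $p_{00}-p_{11}$ is strongly stable.
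\end{lemma}
\begin{proof}
Fix the remaining variables in $\Hc$, and suppose $p_{00}=p_{11}$. At $\xi=(a:b)$ and $\xi'=-1/\xi=(-b:a)$, the homogenized polynomial equals $p_{10}a^2-p_{01}b^2$. This form has a zero, and its zero set is invariant under $\xi\mapsto-\xi$. Hence it has a zero with $\xi\in\Hc$. Then $\xi'\in\Hc$ as well, a contradiction.
\end{proof}

\subsection{The Matching Polynomial}

For vertex weights $\mathbf w=(w_u)_{u\in V}$, put
\[
\mu_G(\mathbf w):=\sum_{M\text{ matching}}(-1)^{|M|}\prod_{u\text{ not covered by }M}w_u.
\]
We rely on two known theorems about this polynomial.

\begin{theorem}[Heilmann--Lieb \cite{HL}; see also \cite{God}]\label{thm:HL}
If every $w_u\in\Hp$, then $\mu_G(\mathbf w)\ne0$. If $G$ has a Hamiltonian path, then the zeros of the univariate polynomial $\mu_G(y)$ are real and simple.
\end{theorem}

The second is a consequence of the Gallai--Edmonds theorem for matching polynomials, due to Ku and Chen \cite{KC} in the unweighted case.

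\begin{theorem}[Ku--Wong \cite{KW}; see also \cite{Sp}]\label{thm:GE}
Let $w_u=y+a_u$ with all $a_u\in\R$, and suppose $y_0$ is a zero of $y\mapsto\mu_G(\mathbf w)$ of multiplicity $m\ge1$. Then there is a set $A\subseteq V$ such that $G\setminus A$ has at least $|A|+m$ components $K$ for which $\mu_K(\mathbf w)$ vanishes at $y_0$.
\end{theorem}

\subsection{Zeros of Traces}

We list the eigenvalues of a matrix as $\lambda_1,\lambda_2,\ldots$, in order of decreasing modulus. Beraha, Kahane and Weiss \cite{BKW} showed that zeros of sums of powers typically accumulate where $|\lambda_1|=|\lambda_2|$. We need a quantitative version, whose first step is the normal families argument used by Sokal \cite{So}.

\begin{lemma}\label{lem:gap}
Let $\mathcal T(w)$ be a square matrix of polynomials, of size at least $2$. Let $w_0\in\R$ and $r>0$, and assume the following.
\begin{enumerate}[(i)]
\item For all sufficiently large even $N$, $\Tr\mathcal T(w)^N$ has no zero in $\Hp$.
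\item For $w\in\Hp$ with $|w-w_0|<r$, we have $|\lambda_2(w)|<e^{-1}|\lambda_1(w)|$.
\end{enumerate}
Then for every $w\in\Hp$ we have $\lambda_1(w)\neq0$ and
\[
\log|\lambda_2(w)/\lambda_1(w)|\le-\omega(w),
\]
where $\pi\omega(w)$ is the angle which the interval $[w_0-r,w_0+r]$ subtends at $w$.
\end{lemma}
\begin{proof}
For large even $N$, the functions $N^{-1}\log|\Tr\mathcal T^N|$ are harmonic on $\Hp$ and locally uniformly bounded above. They converge to $\log|\lambda_1|$ on the half-disc in (ii). By Harnack's compactness theorem and the identity theorem, they converge on all of $\Hp$ to a harmonic function. On the other hand,
\[
\limsup_{N\text{ even}}|\Tr\mathcal T^N|^{1/N}=|\lambda_1|
\]
at every point, by the Cauchy--Hadamard formula applied to $\sum_j(1-\lambda_j^2\zeta)^{-1}$. Therefore $\log|\lambda_1|$ is harmonic on $\Hp$.

The function $\log|\lambda_1\lambda_2|$ is the decreasing limit of $2^{-k}\log\|(\wedge^2\mathcal T)^{2^k}\|$, so it is subharmonic or identically $-\infty$. The same is then true of $\log|\lambda_2/\lambda_1|+\omega$. This function is at most $1$, and its upper limit is nonpositive at every real point other than $w_0\pm r$. Lindel\"of's maximum principle finishes the proof.
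\end{proof}

\section{The Partition Function and Its Transfer Matrix}

In this section we express $Z_{L,N}$ in two ways: as a deformation of the matching polynomial, and as a trace.

\subsection{The High-Temperature Expansion}

Throughout the paper, the variables $t,y,x$ are related to $\beta,z$ by
\begin{equation}\label{eq:vars}
t=\tanh\beta,\qquad y=ix=\frac{z+1}{\sqrt t\,(z-1)}.
\end{equation}
Let $f(d):=t^{d/2}y$ for even $d$, and $f(d):=t^{(d-1)/2}$ for odd $d$. Define
\[
\Psi_G(y,t):=\sum_{F\subseteq E}(-1)^{|F|}\prod_{u\in V}f(\deg_Fu).
\]
Write $e^{-\beta\sigma_u\sigma_v}=(1-t\sigma_u\sigma_v)\cosh\beta$ and expand the product over edges. The sum over $\sigma_u$ gives $z+1$ at a vertex of even degree and $z-1$ at a vertex of odd degree. Hence
\begin{equation}\label{eq:expansion}
Z_G(z)=(\cosh\beta)^{|E|}\big(\sqrt t\,(z-1)\big)^{|V|}\,\Psi_G(y,t).
\end{equation}
Thus $Z_G$ is real-rooted if and only if $\Psi_G(\cdot,t)$ is, and real zeros of $Z_G$ are necessarily negative. The polynomial $\Psi_G$ has degree at most $|V|$ in $y$, and $\Psi_G(y,0)=\mu_G(y)$. We write $\Psi_{L,N}$ when $G=G_{L,N}$.

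\subsection{The Transfer Matrix}

For $\sigma,\sigma'\in\{\pm1\}^L$, put
\[
\mathcal M(z)_{\sigma,\sigma'}:=z^{|\sigma'|}\prod_{j=1}^L(1-t\sigma_j\sigma'_j)\prod_{j=1}^{L-1}(1-t\sigma'_j\sigma'_{j+1}),
\]
so that $Z_{L,N}(z)=(\cosh\beta)^{|E|}\Tr\mathcal M(z)^N$. A different basis is more convenient near $z=-1$. Consider the real matrices
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
b=\begin{pmatrix}0&-t\\1&0\end{pmatrix}.
\]
A subscript $j$ indicates action on the $j$th factor of $(\R^2)^{\otimes L}$. For $0\le t<1$, define
\[
U:=\prod_{j=1}^{L-1}(1+b_jb_{j+1}),\qquad
T(x):=X_1\cdots X_L\;U\prod_{j=1}^L(1+xb_j),\qquad
\Gamma:=S_1\cdots S_L.
\]

\begin{proposition}\label{prop:transfer}
For $t>0$ and $z\ne1$, the matrix $\mathcal M(z)$ is similar to $(i\sqrt t\,(z-1))^L\,T(x)$. For $0\le t<1$, we have the following.
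\begin{enumerate}[(i)]
\item $\Psi_{L,N}(ix,t)=i^{LN}\Tr T(x)^N$.
\item $T(x)$ is symmetric, and $T(0)^2=U^{\mathsf T}U$.
\item $\Gamma T(x)\Gamma=(-1)^LT(-x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa=i\sqrt t$, and use the basis $1,\kappa\sigma$ for functions of one spin. Multiplication by $\kappa\sigma$ has matrix $b$, so multiplication by $\prod_j(1-t\sigma_j\sigma_{j+1})$ becomes $U$. The field factor at one site is
\[
\frac{z+1}2+\frac{z-1}2\,\sigma=\frac{z-1}{2}\,\sigma\,(1+x\kappa\sigma).
\]
Multiplication by $\sigma$, followed by the operator with kernel $1-t\sigma\sigma'$, has matrix $2\kappa X$. This proves the similarity. Together with \eqref{eq:expansion} it gives (i) for $t>0$, and the case $t=0$ follows by continuity. Part (ii) holds because the $b_j$ commute and $XbX=b^{\mathsf T}$. Part (iii) holds because $S$ anticommutes with both $X$ and $b$.
\end{proof}

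\subsection{The Spectrum at $z=-1$}

The point $z=-1$ corresponds to $x=0$. We diagonalize $T(0)^2$ by the method of Kaufman \cite{Kau} and Schultz, Mattis and Lieb \cite{SML}. Put
\[
g_j:=S_1\cdots S_{j-1}X_j,\qquad h_j:=S_1\cdots S_{j-1}Y_j.
\]
These $2L$ matrices anticommute with one another and with $\Gamma$, and they generate the full matrix algebra. Each $g_j$ is symmetric with square $1$, and each $h_j$ is antisymmetric with square $-1$. For $\phi\in\R^L$, write $g(\phi)=\sum_j\phi_jg_j$ and $h(\phi)=\sum_j\phi_jh_j$. Finally, define the $L\times L$ matrix $B$ by
\begin{equation}\label{eq:B}
(B\phi)_j=e^{-2\beta}\phi_{j-1}-e^{2\beta}\phi_{j+1}-t\phi_1\delta_{j,1}+t\phi_L\delta_{j,L},\qquad \phi_0=\phi_{L+1}=0.
\end{equation}

\begin{proposition}\label{prop:spectrum}
Let $\beta\ge0$, and write the singular values of $B$ as $2\sinh\varepsilon_1\le\cdots\le2\sinh\varepsilon_L$. For some $\Lambda>0$, the eigenvalues of $T(0)^2$ are
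\[
\Lambda^2\exp\Big(-2\sum_{j\in I}\varepsilon_j\Big),\qquad I\subseteq\{1,\ldots,L\}.
\]
For $I=\emptyset$ and $I=\{1\}$ there are orthonormal eigenvectors $\psi_0$ and $\psi_1=h(\phi^1)\psi_0$, where $\phi^1$ is a unit right singular vector of $B$ for its least singular value. Both $\psi_0$ and $\psi_1$ are eigenvectors of $\Gamma$.
\end{proposition}
\begin{proof}
We first compute conjugation by $U$, assuming $t>0$. Let $\alpha_\pm=(1\pm t)/2$, and set
\[
p_j=\alpha_+g_j+\alpha_-h_j,\qquad q_j=\alpha_-g_j+\alpha_+h_j.
\]
These $2L$ matrices anticommute, with $p_j^2=t$ and $q_j^2=-t$. From $b=\alpha_-X+\alpha_+Y$, $XS=Y$ and $YS=X$, we get $b_jb_{j+1}=p_jq_{j+1}$. It follows that $U$ commutes with $q_1$ and $p_L$, and that for $j<L$,
\[
Up_jU^{-1}=p_j\cosh2\beta-q_{j+1}\sinh2\beta,\qquad
Uq_{j+1}U^{-1}=q_{j+1}\cosh2\beta-p_j\sinh2\beta.
\]
So conjugation by $U$ preserves the real span $\mathcal V$ of the $g_j$ and $h_j$. Substitute $h_j=(\alpha_+q_j-\alpha_-p_j)/t$, and use
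\[
\alpha_\pm^2\sinh2\beta=\tfrac12te^{\pm2\beta},\qquad \alpha_+\alpha_-(\cosh2\beta-1)=\tfrac12t^2.
\]
This gives, for some $\phi'\in\R^L$ depending on $\phi$,
\begin{equation}\label{eq:conj}
Uh(\phi)U^{-1}=\tfrac12g(B\phi)+h(\phi').
\end{equation}
The invariance of $\mathcal V$ and \eqref{eq:conj} extend to $t=0$ by continuity.

Give $\mathcal V$ the inner product $2^{-L}\Tr(w^{\mathsf T}w')$, in which the $g_j,h_j$ are orthonormal. Conjugation by $U^{\mathsf T}$ is adjoint to conjugation by $U$. Hence conjugation by $U^{\mathsf T}U$ is positive definite on $\mathcal V$, and we write it as $e^{2H}$ with $H$ symmetric. The map $w\mapsto w^{\mathsf T}$ conjugates $e^{2H}$ to its inverse, so it anticommutes with $H$. Thus $H$ exchanges the span of the $g_j$ and the span of the $h_j$. By the singular value decomposition, there are orthonormal bases $(\chi^j)$ and $(\phi^j)$ of $\R^L$, and numbers $0\le\varepsilon_1\le\cdots\le\varepsilon_L$, with
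\[
Hg(\chi^j)=\varepsilon_jh(\phi^j),\qquad Hh(\phi^j)=\varepsilon_jg(\chi^j).
\]
We check that these are the numbers in the statement. Squaring \eqref{eq:conj}, and separately taking its norm, gives
\[
\tfrac14\|B\phi\|^2-\|\phi'\|^2=-\|\phi\|^2,\qquad
\tfrac14\|B\phi\|^2+\|\phi'\|^2=\sum_j\langle\phi,\phi^j\rangle^2\cosh2\varepsilon_j.
\]
Adding these, $\|B\phi\|^2=\sum_j\langle\phi,\phi^j\rangle^2(2\sinh\varepsilon_j)^2$, as required.

The matrices $Q_j=h(\phi^j)g(\chi^j)$ are commuting symmetric involutions. The commutator with $\sum_j\varepsilon_jQ_j$ acts on $\mathcal V$ as $2H$. Since $\mathcal V$ generates all matrices, $U^{\mathsf T}U$ is a positive multiple of $\exp(\sum_j\varepsilon_jQ_j)$. The orthogonal matrix $h(\phi^j)$ anticommutes with $Q_j$ and commutes with the other $Q_k$. So each of the $2^L$ sign patterns of $(Q_1,\ldots,Q_L)$ occurs exactly once. Take $\psi_0$ to be a unit vector on which all $Q_j=1$. The last assertion holds because $\Gamma$ commutes with every $Q_j$.
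\end{proof}

\begin{corollary}\label{cor:dimer}
Let $t=0$. If $L$ is even, then $T(0)$ has exactly one eigenvalue of maximal modulus, counted with multiplicity. If $L$ is odd, it has exactly two, namely $\Lambda$ and $-\Lambda$.
\end{corollary}
\begin{proof}
At $\beta=0$ the singular values of $B$ are $2|\cos(\pi j/(L+1))|$ for $1\le j\le L$. So $\varepsilon_1>0$ for even $L$, and $\varepsilon_1=0<\varepsilon_2$ for odd $L$. In the odd case, Proposition \ref{prop:transfer}(iii) makes the spectrum symmetric about $0$.
\end{proof}

\section{Real-rootedness at High Temperature}

In this section $L\ge2$ is fixed, and all constants may depend on it. We exclude zeros of $\Psi_{L,N}(\cdot,t)$ from $\Hp$ in three ranges of $|y|$, starting with the middle one.

\subsection{Blocks}

Let $R_k$ be the grid with $L$ rows and $k\ge3L$ columns. Call the $2L$ vertices in its first and last columns \emph{terminals}, and give each terminal $u$ a variable $\xi_u$. This variable records the use of an edge leaving the block. Define
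\[
\Phi_t(y,\boldsymbol\xi):=\sum_{I}\ \sum_{F\subseteq E(R_k)}(-1)^{|F|}\prod_{u\in I}\xi_u\prod_{u\in V(R_k)}f\big(\deg_Fu+\mathbf 1_{u\in I}\big),
\]
where $I$ ranges over the sets of terminals. Then $\Phi_0$ is the matching polynomial of $R_k$, with weight $y+\xi_u$ at each terminal and weight $y$ elsewhere. Setting $\xi_u=\infty$ in $\Phi_0$ deletes the vertex $u$. By Theorem \ref{thm:HL},
\begin{equation}\label{eq:blockHL}
\Phi_0(y,\cdot)\text{ is strongly stable for every }y\in\Hp.
\end{equation}
We want to keep this property for small $t$, even as $y$ approaches the real axis. As with Nuij's theorem on hyperbolic polynomials \cite{Nu}, the point is to rule out multiple real zeros.

\begin{lemma}\label{lem:simple}
For every $\boldsymbol\xi\in(\R\cup\{\infty\})^{2L}$, each real zero $y_0\ne0$ of $\Phi_0(\cdot,\boldsymbol\xi)$ is simple.
\end{lemma}
\begin{proof}
Let $R$ be $R_k$ with the terminals having $\xi_u=\infty$ deleted, and let $A\subseteq V(R)$. Call a component of $R\setminus A$ \emph{singular} if its weighted matching polynomial vanishes at $y_0$. By Theorem \ref{thm:GE}, it suffices to show that at most $|A|+1$ components are singular.

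A \emph{run} is a maximal horizontal path in $R\setminus A$. If $p$ is the number of horizontally adjacent pairs in $A$, then counting row by row shows that there are at most $|A|+L-p$ runs.

Suppose first that $R\setminus A$ has an edge between rows $j$ and $j+1$ for every $j<L$. Choose one such edge for each $j$. These $L-1$ edges join runs without creating a cycle, so there are at most $|A|+1$ components in total.

Otherwise, fix $j$ for which there is no such edge. Then every non-terminal column meets $A$ in row $j$ or row $j+1$. Within these two rows, choose $L-1$ disjoint windows, each made of three consecutive non-terminal columns. Consider a window with no horizontally adjacent pair from $A$. One of its two middle vertices lies in $A$, so the two outer vertices of that row do not. The two outer vertices of the other row must then lie in $A$, and the vertex between them is a run by itself. If we obtain $s$ one-vertex runs in this way, then $p+s\ge L-1$.

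These $s$ vertices are pairwise non-adjacent. None of them forms a singular component alone, since its weight is $y_0\ne0$. So every singular component contains one of the other runs, and there are at most $|A|+L-p-s\le|A|+1$ of those.
\end{proof}

\begin{lemma}\label{lem:gradient}
At a zero $(y_0,\boldsymbol\xi)$ as in Lemma \ref{lem:simple}, all $2L+1$ partial derivatives of $\Phi_0$, taken in local coordinates, are nonzero and have the same sign.
\end{lemma}
\begin{proof}
The derivative in $y$ is nonzero by Lemma \ref{lem:simple}. Fix a terminal $u$, and write $\Phi_0=aP(y)+a'Q(y)$ in homogeneous coordinates $\xi_u=(a:a')$. If the derivative in $\xi_u$ vanished, then $P(y_0)=Q(y_0)=0$. We could then choose real $(a,a')\neq(0,0)$ with $aP'(y_0)+a'Q'(y_0)=0$, contradicting Lemma \ref{lem:simple}.

Suppose the derivatives in $y$ and $\xi_u$ had opposite signs. By the implicit function theorem, moving $\xi_u$ slightly in the positive imaginary direction would move the zero $y_0$ into $\Hp$. This contradicts \eqref{eq:blockHL}.
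\end{proof}

\begin{proposition}\label{prop:block}
Fix $k\ge3L$ and $0<\delta<\rho$. There is $t_0>0$ such that $\Phi_t(y,\cdot)$ is strongly stable whenever $0\le t\le t_0$, $y\in\Hp$ and $\delta\le|y|\le\rho$.
\end{proposition}
\begin{proof}
By compactness, it suffices to exclude such zeros, for small $t$, near each point $(y_0,\boldsymbol\xi^*)$ with $\im y_0\ge0$, $\delta\le|y_0|\le\rho$ and $\boldsymbol\xi^*\in\Hc^{\,2L}$. This is immediate unless $\Phi_0(y_0,\boldsymbol\xi^*)=0$. In that case $y_0$ is real, by \eqref{eq:blockHL}.

We claim that no coordinate of $\boldsymbol\xi^*$ lies in $\Hp$. Let $I$ be the set of those that do, and freeze the others. Letting $y\to y_0$ in \eqref{eq:blockHL}, Hurwitz's theorem shows that $\Phi_0(y_0,\cdot)$ vanishes identically in the variables indexed by $I$. If $I\ne\emptyset$, giving these variables real values contradicts Lemma \ref{lem:gradient}.

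So Lemma \ref{lem:gradient} applies at $(y_0,\boldsymbol\xi^*)$. In local coordinates centered there, $\Phi_t$ is a real polynomial. After a change of sign, all its partial derivatives have positive real part on a small ball, for all small $t$. Let $\mathbf a+i\mathbf c$ lie in this ball, with $\mathbf a$ real, $\mathbf c\ge0$ and $\mathbf c\ne0$. Then
\[
\im\Phi_t(\mathbf a+i\mathbf c)=\int_0^1\mathbf c\cdot\re\nabla\Phi_t(\mathbf a+is\mathbf c)\,ds>0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:middle}
Fix $0<\delta<\rho$. There is $t_0>0$ such that $\Psi_{L,N}(y,t)\ne0$ whenever $N\ge3L$, $0\le t\le t_0$, $y\in\Hp$ and $\delta\le|y|\le\rho$.
\end{corollary}
\begin{proof}
Cut $G_{L,N}$ between columns into one or more blocks $R_k$ with $3L\le k<6L$. Only finitely many lengths occur, so one $t_0$ serves for all of them in Proposition \ref{prop:block}. The product of the block polynomials, in disjoint sets of variables, is then strongly stable.

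Every terminal lies on exactly one cut edge. For each cut edge $\{u,u'\}$, apply Lemma \ref{lem:contract} to $\xi_u$ and $\xi_{u'}$. The term $p_{00}$ accounts for the edge being absent from $F$, and $-p_{11}$ for it being present. After all contractions, the nonzero number which remains is $\Psi_{L,N}(y,t)$.
\end{proof}

\subsection{Zeros Near Infinity and Near the Origin}

For the other two ranges we use the transfer matrix.

\begin{lemma}\label{lem:large}
There are $\rho,t_0>0$ such that the eigenvalues of $T(x)$ satisfy $|\lambda_2|<2^{-L}|\lambda_1|$ for $|x|\ge\rho$ and $0\le t\le t_0$. In particular, $\Psi_{L,N}(ix,t)\ne0$ in this range, for all $N$.
\end{lemma}
\begin{proof}
The matrix $x^{-L}T(x)$ is polynomial in $(1/x,t)$. At $(0,0)$ we have $b_j^2=0$, so it equals $\prod_jX_jb_j$, which is a projection of rank one. The claims follow from continuity of eigenvalues and Proposition \ref{prop:transfer}(i).
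\end{proof}

\begin{lemma}\label{lem:small}
There are $\delta,t_0>0$ and $N_0$ such that every zero of $\Psi_{L,N}(\cdot,t)$ with $|y|\le\delta$ is real, whenever $0\le t\le t_0$ and $N\ge N_0$.
\end{lemma}
\begin{proof}
Suppose $L$ is even. By Corollary \ref{cor:dimer}, there is $\theta<1$ with $|\lambda_2|<\theta|\lambda_1|$ for all $(x,t)$ near $(0,0)$. So $\Tr T(x)^N$ has no zeros there once $2^L\theta^N<1$.

Suppose $L$ is odd. Near $(0,0)$, the simple eigenvalue $\Lambda$ continues to an analytic function $\lambda(x,t)$, which is real for real arguments. By Proposition \ref{prop:transfer}(iii), the eigenvalue near $-\Lambda$ is $-\lambda(-x,t)$. All other eigenvalues are uniformly smaller in modulus. Put
\[
\zeta(x,t):=\log\lambda(x,t)-\log\lambda(-x,t).
\]
At $t=0$, Lemma \ref{lem:gap} applies to $\mathcal T(y)=T(-iy)$. Indeed, Theorem \ref{thm:HL} gives its first hypothesis, and Lemma \ref{lem:large} gives the second with $w_0=2\rho$ and $r=\rho$. For small $x>0$ we obtain $|\zeta(x,0)|\ge\omega(ix)\ge cx$, with $c>0$. Hence $\partial_x\zeta(0,0)\ne0$.

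For small $t$ we can therefore use $\zeta$ as a coordinate on a fixed disc $|\zeta|<2r'$. Choose $\delta$ so that $|x|\le\delta$ implies $|\zeta|<r'$. The change of coordinate is odd and has real Taylor coefficients, so it preserves the imaginary axis. For some $\theta<1$ we have, uniformly on the disc,
\[
\frac{\Tr T(x)^N}{\big(\lambda(x,t)\lambda(-x,t)\big)^{N/2}}=e^{N\zeta/2}+(-1)^Ne^{-N\zeta/2}+O(\theta^N).
\]
The main term has simple zeros on the imaginary axis, spaced $2\pi/N$ apart. Outside the discs of radius $1/N$ about them, its modulus is at least an absolute positive constant. So for large $N$, every zero of the trace with $|\zeta|<r'$ lies in one of these discs. By Rouch\'e's theorem, it is the only zero in that disc. The zeros of the trace are symmetric under $\zeta\mapsto-\bar\zeta$, by Proposition \ref{prop:transfer}(iii). Hence $\zeta$ and $x$ are imaginary, and $y=ix$ is real.
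\end{proof}

We can now assemble the first main result.

\begin{theorem}\label{thm:upper}
For every $L\ge2$ there is $\beta_L>0$ such that, for all $0<\beta\le\beta_L$ and all $N\ge3$, every zero of $Z_{L,N}$ is real and negative. That is, $\Theta(L)<\infty$.
\end{theorem}
\begin{proof}
Take $\rho$ from Lemma \ref{lem:large}, and take $\delta<\rho$ and $N_0\ge3L$ from Lemma \ref{lem:small}. Together with Corollary \ref{cor:middle}, these lemmas give one $t_0>0$ such that $\Psi_{L,N}(\cdot,t)$ has no zero in $\Hp$ for all $t\le t_0$ and $N\ge N_0$. As its coefficients are real, it is real-rooted.

Finitely many $N<N_0$ remain. Each $G_{L,N}$ has a Hamiltonian path, so $\Psi_{L,N}(\cdot,0)$ has $LN$ simple real zeros by Theorem \ref{thm:HL}. These stay real for small $t$, and the degree is at most $LN$. The theorem now follows from \eqref{eq:expansion}.
\end{proof}

\section{Failure of Real-rootedness}

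We next show that the dependence on $L$ cannot be removed. Fix $\bar\beta>0$, and assume throughout this section that $L$ is large and
\begin{equation}\label{eq:range}
\frac{3\log L}{L}\le\beta\le\bar\beta.
\end{equation}
Here $c$ denotes a positive constant which may change from line to line. It, and all implied constants, depend only on $\bar\beta$.

\subsection{An Edge Mode}

In the range \eqref{eq:range}, the matrix $B$ nearly annihilates a vector concentrated near the first chain. This is a boundary mode of the kind described by Kitaev \cite{Kit}. Let $\Pi$ be the orthogonal projection onto the span of $\psi_0$ and $\psi_1$, and let $\mathcal X:=\sum_jX_j$.

\begin{lemma}\label{lem:edge}
We have the following.
\begin{enumerate}[(i)]
\item $\varepsilon_1=O(L^{-6})$ and $\varepsilon_2\ge c/L$.
\item $\|\Pi\mathcal X\Pi\|=O(L^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the hyperplane $\phi_1=0$, the shift $\phi\mapsto(\phi_{j+1})_j$ is an isometry. There \eqref{eq:B} gives
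\[
\|B\phi\|\ge(e^{2\beta}-e^{-2\beta}-t)\|\phi\|\ge3\beta\|\phi\|.
\]
By the min-max principle, $2\sinh\varepsilon_2\ge3\beta$, and so $\varepsilon_2\ge c/L$.

Define $\eta\in\R^L$ by
\[
\eta_1=1,\qquad\eta_2=-te^{-2\beta},\qquad\eta_{j+2}=e^{-4\beta}\eta_j.
\]
Then $(B\eta)_j=0$ for $j<L$, and $|(B\eta)_L|\le2e^{-2\beta(L-1)}=O(L^{-6})$. Since $\|\eta\|\ge1$, this gives $\varepsilon_1=O(L^{-6})$.

(ii) Let $\hat\eta=\eta/\|\eta\|$. Its component orthogonal to $\phi^1$ has norm at most $\|B\hat\eta\|/(3\beta)=O(L^{-5})$. Hence $\phi^1=\pm\hat\eta+O(L^{-5})$. The recurrence for $\eta$ shows that the coordinates of $\hat\eta$ from index $2m+1$ onward have norm at most $e^{-4\beta m}$. For $j\ge(L+1)/2$, it follows that
\[
\Big(\sum_{k\ge j}(\phi^1_k)^2\Big)^{1/2}\le e^{-\beta(L-3)}+O(L^{-5})=O(L^{-3}).
\]
Now $h_k$ commutes with $X_j$ for $k<j$, and $h(\phi)$ has operator norm $\|\phi\|$. So $\|[X_j,h(\phi^1)]\|=O(L^{-3})$ for these $j$. Since $h(\phi^1)$ is antisymmetric and sends $\psi_0$ to $\psi_1$,
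\[
2\langle\psi_0,X_j\psi_1\rangle=\langle\psi_0,[X_j,h(\phi^1)]\psi_0\rangle=O(L^{-3}).
\]
The entries $\langle\psi_0,X_j\psi_0\rangle$ and $\langle\psi_1,X_j\psi_1\rangle$ vanish, because $X_j$ anticommutes with $\Gamma$. Thus $\|\Pi X_j\Pi\|=O(L^{-3})$ for $j\ge(L+1)/2$.

By (i), $\Pi$ is a spectral projection of $T(0)^2$. It therefore commutes with the reflection $j\mapsto L+1-j$ of the tensor factors, and the same bound holds for every $j$. Summing over $j$ proves (ii).
\end{proof}

\subsection{Non-real Zeros}

By the last lemma, the two leading eigenvalues barely separate when $z$ moves away from $-1$ along the unit circle.

\begin{lemma}\label{lem:nogap}
For $x=\pm L^{-9/2}$, the eigenvalues of $T(x)$ satisfy $|\lambda_2/\lambda_1|\ge1-O(L^{-6})$.
\end{lemma}
\begin{proof}
Let $D=T(0)^2/\Lambda^2$ and $W=\prod_j(1+xb_j)$. The matrix $T(x)=T(0)W$ is real and symmetric, so the numbers $|\lambda_j|^2/\Lambda^2$ are the eigenvalues of $W^{\mathsf T}DW$. They are also the eigenvalues of
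\[
D':=D^{1/2}WW^{\mathsf T}D^{1/2}=D+(1-t)x\,D^{1/2}\mathcal XD^{1/2}+O(L^2x^2).
\]
Here we used $b+b^{\mathsf T}=(1-t)X$ and $\|b\|=\|D\|=1$.

By Proposition \ref{prop:spectrum} and Lemma \ref{lem:edge}, the eigenvalues of $D$ are $1-O(L^{-6})$ on the range of $\Pi$, and at most $1-c/L$ on its complement. Restricting $D'$ to the range of $\Pi$, the min-max principle gives
\[
|\lambda_2|^2/\Lambda^2\ge1-O\big(L^{-6}+|x|L^{-2}+L^2x^2\big)=1-O(L^{-6}).
\]
For an arbitrary unit vector $\psi$, put $s=\|(1-\Pi)\psi\|$. Since $\|\mathcal X\|\le L$,
\[
\langle\psi,D'\psi\rangle\le1-\frac{cs^2}{L}+3L|x|s+O\big(|x|L^{-2}+L^2x^2\big).
\]
The two terms involving $s$ sum to at most $O(L^3x^2)=O(L^{-6})$. Hence $|\lambda_1|^2/\Lambda^2\le1+O(L^{-6})$.
\end{proof}

Near $z=0$, in contrast, one eigenvalue dominates by a wide margin.

\begin{lemma}\label{lem:dilute}
There is $r=c/L\le1/4$ such that the eigenvalues of $\mathcal M(z)$ satisfy $|\lambda_2|<e^{-1}|\lambda_1|$ for $0<|z|<r$.
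\end{lemma}
\begin{proof}
Divide $\mathcal M(z)$ by the entry at which $\sigma$ and $\sigma'$ are both all $-1$, and conjugate by the diagonal matrix with entries $z^{|\sigma|/2}$. At most $3(|\sigma|+|\sigma'|)$ of the bonds in an entry join unequal spins, and each contributes a factor $e^{2\beta}$. So the $(\sigma,\sigma')$ entry now has modulus at most $(e^{6\bar\beta}|z|^{1/2})^{|\sigma|+|\sigma'|}$.

The matrix thus differs from a rank one orthogonal projection by a matrix of squared Frobenius norm at most $(1+e^{12\bar\beta}|z|)^{2L}-1$. This is below $10^{-2}$ for suitable $c$. By the Bauer--Fike theorem and continuity, one eigenvalue is then within $1/10$ of $1$, and the others are within $1/10$ of $0$.
\end{proof}

If the zeros were real, Lemma \ref{lem:gap} would carry too much of this margin over to $z=-1$.

\begin{theorem}\label{thm:lower}
For every $\bar\beta>0$ there is $L_0$ with the following property. If $L\ge L_0$ and $3\log L/L\le\beta\le\bar\beta$, then $Z_{L,N}$ has a non-real zero for infinitely many even $N$. In particular, $\Theta(L)\ge L/(3\log L)$ for all large $L$.
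\end{theorem}
\begin{proof}
Suppose $Z_{L,N}$ is real-rooted for all sufficiently large even $N$. Then Lemma \ref{lem:gap} applies to $\mathcal M(z)$, with $w_0=0$ and with $r$ from Lemma \ref{lem:dilute}.

Let $z$ correspond to $x=-L^{-9/2}$ under \eqref{eq:vars}. Then $|z|=1$, and since $t\ge c\log L/L$,
\[
\im z=\frac{2|x|\sqrt t}{1+x^2t}\ge c\,L^{-5}\sqrt{\log L}.
\]
The interval $[-r,r]$ subtends at $z$ the angle $\arctan\big(2r\im z/(1-r^2)\big)\ge r\im z$. Lemma \ref{lem:gap} therefore gives
\[
\log|\lambda_2/\lambda_1|\le-c\,L^{-6}\sqrt{\log L}.
\]
By Proposition \ref{prop:transfer}, this ratio is the same for $\mathcal M(z)$ and $T(x)$. Lemma \ref{lem:nogap} bounds its logarithm below by $-O(L^{-6})$, which is a contradiction for large $L$.
\end{proof}

\begin{corollary}
For every $\beta>0$ and all sufficiently large $L$, infinitely many of the bipartite graphs $G_{L,N}$ have a non-real Lee--Yang zero.
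\end{corollary}

\section{Other Remarks}

For large $L$ we have shown $L/(3\log L)\le\Theta(L)<\infty$, which settles the first problem of \cite{Col} but only part of the second. The upper bound comes from compactness in Proposition \ref{prop:block} and gives no rate. The width of the edge mode in Lemma \ref{lem:edge} is of order $1/\beta$. This suggests that $\Theta(L)$ grows linearly, but we have not proved it.

Both proofs single out the point $y=0$. Lemma \ref{lem:simple} uses $y_0\ne0$ only to discard isolated vertices, and at $y_0=0$ the deletion of a colour class can leave too many of them. Likewise, only subgraphs with all degrees odd contribute to $\Psi_{L,N}(0,t)$. The departure from perfect matchings there comes entirely from vertices of degree three, that is, from claws. Claws are also the obstruction in the theorem of Chudnovsky and Seymour \cite{CS} on independence polynomials. It would be interesting to know whether claw-free graphs of bounded degree have real zeros above a temperature depending only on the degree.

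Finally, the non-real zeros in Theorem \ref{thm:lower} are obtained by contradiction. We do not know from this argument where they lie, or whether they form a positive fraction of all zeros as $L,N\to\infty$.

\end{document}
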